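\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coro}[defn]{Corollary}

\title{An Elementary Proof of the Segre--Bartocci Conjecture on Monomial Hyperovals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Segre and Bartocci conjectured, and Hernando and McGuire proved, that a fixed
monomial $x^k$ defines a hyperoval of $PG(2,2^e)$ for infinitely many $e$ only
if $k$ is $6$ or a power of $2$. We give a short proof that uses only power
sums in a finite field and the binary expansion of $k$. A closed walk of length
$e$ in a certain directed graph rules out a hyperoval in $PG(2,2^e)$, and for
every other even $k$ this graph has closed walks of two consecutive lengths
through one vertex.
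\end{abstract}

\section{Introduction}

Let $q=2^e$. A {\it hyperoval} of the projective plane $PG(2,q)$ is a set of
$q+2$ points, no three on a line. A conic together with its nucleus is the
classical example. With homogeneous coordinates $(X_0,X_1,X_2)$, this example is
the case $k=2$ of the set
$$
D(k)=\bigl\{(1,x,x^k) : x\in GF(q)\bigr\}\cup\bigl\{(0,1,0),(0,0,1)\bigr\}.
$$
Hyperovals of this form are called {\it monomial}. Segre found that $D(2^i)$ is
a hyperoval when $\gcd(i,e)=1$ \cite{S1}, and that $D(6)$ is a hyperoval when
$e$ is odd \cite{S2}. Segre and Bartocci \cite{SB} conjectured that no other
fixed exponent works in infinitely many planes, and this was proved by Hernando
and McGuire \cite{HM}. We give a new proof of their theorem, in the following
form.

\begin{theo}\label{mainth}
Let $k$ be an even positive integer which is neither $6$ nor a power of $2$.
Then $D(k)$ is not a hyperoval in $PG(2,2^e)$ for any $e\ge 4k^2$. In
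particular, $D(k)$ is a hyperoval in $PG(2,q)$ for only finitely many $q$.
\end{theo}

The proof in \cite{HM} analyses the singular points of a plane curve $g_k$,
finds an absolutely irreducible component by Bezout's theorem, and then applies
the Weil bound. Zieve \cite[Section 5]{Z} gave a much shorter proof. It rests on
the classification of indecomposable exceptional polynomials of degree prime to
the characteristic, which in turn uses the Weil bound, theorems of Burnside and
Schur on permutation groups, and a genus computation. The proof below needs none
of these results.

Our starting point is the easy direction of Glynn's criterion \cite{G}, which
tests whether $D(k)$ is a hyperoval by comparing the binary digits of $b$ and
$kb$ modulo $q-1$. We prove the part that we use. The criterion is the standard
tool for monomial hyperovals, and those whose exponent has two or three binary
ones were classified by Cherowitzo and Storme \cite{CS} and by Vis \cite{V}.
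Recording the carries of a computation modulo $q-1$ as a closed walk in a graph
is also a known device, developed by Hollmann and Xiang \cite{HX}; see also
\cite[Section 4]{HHKWX}. The new step, as far as we know, is the choice of walks
in Sections \ref{three} and \ref{two}. It works for all $k$ by looking at just
the two leading binary ones of $k$.

Section \ref{back} defines the graph and relates it to $D(k)$. Section
\ref{walks} reduces the theorem to finding one suitable vertex. We find this
vertex in Sections \ref{three} and \ref{two}, which completes the proof. In
Section \ref{curves} we deduce the second form of the conjecture proved in
\cite{HM}, that $g_k$ has an absolutely irreducible factor over $GF(2)$.

\section{Background}\label{back}

Throughout, $k\ge4$ is even and $n=k-1$. Let $\Gamma_k$ be the directed graph
with vertices $1,2,\ldots,n-1$ and arcs
$$
c\to 2c,\qquad c\to 2c+1,\qquad c\to 2c-n,
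$$
each arc being present whenever its endpoint is a vertex. A walk may repeat
vertices and arcs, and its length is its number of steps.

\begin{theo}\label{implication}
If $\Gamma_k$ has a closed walk of length $e\ge1$, then $D(k)$ is not a
hyperoval in $PG(2,2^e)$.
\end{theo}

\begin{proof}
Let $q=2^e$, and let the walk be $c_0\to c_1\to\cdots\to c_e=c_0$, where
$c_{j+1}=2c_j+\varepsilon_j$ with $\varepsilon_j\in\{0,1,-n\}$. Put
$$
a=\sum_{\varepsilon_j=1}2^{e-1-j},\qquad
b=\sum_{\varepsilon_j=-n}2^{e-1-j},\qquad r=q-1-a .
$$
Following the walk gives $c_0=c_e=qc_0+a-nb$, that is,
\begin{equation}\label{carry}
r+nb=(q-1)(c_0+1).
\end{equation}
Every binary one of $b$ is also a binary one of $r$, so $\binom rb$ is odd by
Lucas's theorem. Also $0<b<q-1$. Indeed, by (\ref{carry}), $b=0$ would give
$c_0\le0$, while $b=q-1$ would give $r=q-1$ and $c_0=n$.

Suppose that $D(k)$ is a hyperoval. Each of the $q+1$ lines through a point of
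$D(k)$ then contains exactly one of the other $q+1$ points, so every line meets
$D(k)$ in $0$ or $2$ points. For $\lambda\ne0$, the lines
$X_1+\lambda X_2=\mu X_0$ miss $(0,1,0)$ and $(0,0,1)$. Hence $x+\lambda x^k$
takes each value $\mu$ an even number of times, and
$$
\sum_{x\in GF(q)}(x+\lambda x^k)^r=0 .
$$
Multiply by $\lambda^{-b}$, sum over $\lambda\in GF(q)^*$, and expand:
$$
\sum_{j=0}^r\binom rj\Bigl(\sum_{\lambda\ne0}\lambda^{j-b}\Bigr)
\Bigl(\sum_{x}x^{r+nj}\Bigr)=0 .
$$
The sum of the $m$-th powers of the elements of $GF(q)^*$ is $1$ if $q-1$
divides $m$, and $0$ otherwise. Since $|j-b|<q-1$, only the term $j=b$ survives.
By (\ref{carry}) that term equals $\binom rb=1$ in $GF(q)$, a contradiction.
\end{proof}

It remains to find closed walks of every large length.

\section{Walks in the Graph}\label{walks}

From now on $k$ is not a power of $2$, and $s$ is defined by $2^s<k<2^{s+1}$.
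Call $c$ a {\it prefix} of $d$ if the binary expansion of $d$ begins with that
of $c$. We say that $c$ {\it reaches} $d$ if there is a walk from $c$ to $d$.

\begin{lemma}\label{basic}
Let $c$ and $d$ be vertices of $\Gamma_k$.
\begin{itemize}
\item[(i)] If $c$ is a prefix of $d$, then $c$ reaches $d$. If
$2^m\le d<2^{m+1}$, there is a walk of length $m$ from $1$ to $d$.
\item[(ii)] If $d\equiv2^jc\pmod n$ for some $j\ge0$, then $d$ reaches $c$.
\item[(iii)] Every prefix of $k/2$ reaches $1$, and there is a closed walk of
length $s$ at $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The arcs $c\to2c$ and $c\to2c+1$ append one binary digit.

(ii) The arcs $c\to2c$ and $c\to2c-n$ give the doubling map on the nonzero
residues modulo $n$. This map is a permutation because $n$ is odd, and $c$ and
$d$ lie on the same cycle.

(iii) Since $2(k/2)-n=1$, there is an arc $k/2\to1$. Now apply (i), noting that
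$2^{s-1}<k/2<2^s$.
\end{proof}

\begin{defn}
A vertex $d$ is \emph{good} if there are walks of lengths $s$ and $s+1$ from $1$
to $d$, and $d$ reaches $1$.
\end{defn}

\begin{lemma}\label{alllengths}
If $\Gamma_k$ has a good vertex, then it has a closed walk of every length
$e\ge4k^2$.
\end{lemma}

\begin{proof}
A shortest walk from the good vertex to $1$ has length less than $k$. So there
are closed walks at $1$ of lengths $N$ and $N+1$, for some $N$ with $0<N<2k$.
Write $e=uN+v$ with $0\le v<N$. Since $e\ge N^2$ we have $u\ge N>v$. Go round
the first walk $u-v$ times and the second walk $v$ times.
\end{proof}

\section{The case of at least three binary ones}\label{three}

\begin{theo}\label{casethree}
If the binary expansion of $k$ has at least three ones, then $\Gamma_k$ has a
good vertex.
\end{theo}

\begin{proof}
Write $k=2^s+2^t+\rho$ with $s>t\ge1$ and $0<\rho<2^t$. As $k$ is even,
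$\rho\ge2$. Put
$$
c=2^s+2^t,\qquad d=2c-n=c-(\rho-1).
$$
Then $2^s<d<c\le n-1<2^{s+1}$. By Lemma \ref{basic}(i), there are walks of
length $s$ from $1$ to both $d$ and $c$. Adding the arc $c\to d$ to the latter
gives a walk of length $s+1$ from $1$ to $d$.

The number $p=2^{s-t}+1$ is a prefix of $k/2$, and
$d\equiv 2c=2^{t+1}p\pmod n$. So $d$ reaches $p$ by Lemma \ref{basic}(ii), and
$p$ reaches $1$ by Lemma \ref{basic}(iii). Thus $d$ is good.
\end{proof}

For example, when $k=14$ the two walks are $1\to2\to5\to11$ and
$1\to3\to6\to12\to11$, and one can return by $11\to9\to5\to10\to7\to1$.

\section{The case of two binary ones}\label{two}

\begin{theo}\label{casetwo}
If $k=2^s+2^t$ with $s>t\ge1$ and $k\ne6$, then the vertex $3$ of $\Gamma_k$ is
good.
\end{theo}

\begin{proof}
Since $k\ne6$ we have $s\ge3$, and so
$$
2^{s-1}<k/2+1\le3\cdot2^{s-2}+1<2^s .
$$
Hence there is a walk of length $s-1$ from $1$ to $k/2+1$, and the arc
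$k/2+1\to3$ extends it to a walk of length $s$. The closed walk of Lemma
\ref{basic}(iii), followed by the arc $1\to3$, is a walk of length $s+1$ from
$1$ to $3$.

If $t=s-1$, then $3$ is a prefix of $k/2$, so it reaches $1$. If $t\le s-2$,
then the vertex
$$
c=2^{s+1}-n=2^s-2^t+1
$$
satisfies $3\cdot2^{s-2}<c<2^s$, so $3$ is a prefix of $c$. Thus $3$ reaches
$c$, and $c$ reaches $1$ by Lemma \ref{basic}(ii).
\end{proof}

The exclusion of $k=6$ is visible in the graph. Every arc of $\Gamma_6$ runs
between $\{1,4\}$ and $\{2,3\}$, so all closed walks have even length, in
agreement with Segre's theorem on $D(6)$.

\begin{proof}[Proof of Theorem \ref{mainth}]
By Theorem \ref{casethree} or Theorem \ref{casetwo}, $\Gamma_k$ has a good
vertex. Apply Lemma \ref{alllengths} and then Theorem \ref{implication}.
\end{proof}

\section{The Curves Revisited}\label{curves}

The curve studied in \cite{SB} and \cite{HM} is defined by the form
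$$
g_k(x,y,z)=\frac{1}{(x+y)(x+z)(y+z)}
\det\begin{pmatrix}1&1&1\\ x&y&z\\ x^k&y^k&z^k\end{pmatrix}
$$
of degree $k-2$ over $GF(2)$. Hernando and McGuire obtain Theorem \ref{mainth},
with a different threshold for $e$, from the next statement. A standard argument
from the theory of exceptional polynomials lets us go in the opposite direction.

\begin{coro}\label{factor}
If $k$ is even and is neither $6$ nor a power of $2$, then $g_k$ has an
absolutely irreducible factor defined over $GF(2)$.
\end{coro}

\begin{proof}
Suppose not. Over the algebraic closure, each irreducible factor of $g_k$ in
$GF(2)[x,y,z]$ then defines a union of $m$ distinct irreducible curves, with
$2\le m<k$, and the Frobenius map permutes these curves cyclically. If $e>k$ is
prime, the $e$-th power of the Frobenius map also permutes them cyclically, so a
point of $PG(2,2^e)$ on one of them lies on all of them. Distinct irreducible
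plane curves meet in finitely many points. Hence one finite set contains the
points of $g_k=0$ in $PG(2,2^e)$ for all primes $e>k$.

A point that lies in $PG(2,2^e)$ for two different primes $e$ lies in $PG(2,2)$.
So for every large prime $e$, all points of $g_k=0$ in $PG(2,2^e)$ lie in
$PG(2,2)$, and therefore have two equal coordinates. The determinant above is
thus nonzero for distinct $x,y,z\in GF(2^e)$, which means that no three of the
points $(1,x,x^k)$ are collinear.

Moreover, every prime divisor of $2^e-1$ is congruent to $1$ modulo $e$ and so
exceeds $k$. Hence $x\mapsto x^k$ permutes $GF(2^e)$, and each line through
$(0,1,0)$ or $(0,0,1)$ contains exactly two points of $D(k)$. Thus $D(k)$ is a
hyperoval for every large prime $e$, contrary to Theorem \ref{mainth}.
\end{proof}

The threshold $e\ge4k^2$ is much larger than the one supplied by the Weil bound,
which asks only that $q$ exceed a constant multiple of $k^4$. That sharper range
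follows by applying the Weil bound to the factor in Corollary \ref{factor}, as
in \cite[Section 2]{HM}.

\begin{thebibliography}{99}

\bibitem{CS} W.~E.~Cherowitzo and L.~Storme, $\alpha$-flocks with oval herds and
monomial hyperovals, {\it Finite Fields Appl.} {\bf 4} (1998), 185--199.

\bibitem{G} D.~G.~Glynn, Two new sequences of ovals in finite Desarguesian
planes of even order, in {\it Combinatorial Mathematics X}, Lecture Notes in
Math. {\bf 1036}, Springer, 1983, 217--229.

\bibitem{HHKWX} T.~Helleseth, H.~D.~L.~Hollmann, A.~Kholosha, Z.~Wang and
Q.~Xiang, Proofs of two conjectures on ternary weakly regular bent functions,
arXiv:0803.2878.

\bibitem{HM} F.~Hernando and G.~McGuire, Proof of a conjecture of Segre and
Bartocci on monomial hyperovals in projective planes, {\it Des. Codes Cryptogr.}
{\bf 65} (2012), 275--289; arXiv:1010.3965.

\bibitem{HX} H.~D.~L.~Hollmann and Q.~Xiang, A proof of the Welch and Niho
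conjectures on cross-correlations of binary $m$-sequences, {\it Finite Fields
Appl.} {\bf 7} (2001), 253--286.

\bibitem{S1} B.~Segre, Sui $k$-archi nei piani finiti di caratteristica due,
{\it Rev. Math. Pures Appl.} {\bf 2} (1957), 289--300.

\bibitem{S2} B.~Segre, Ovali e curve $\sigma$ nei piani di Galois di
caratteristica due, {\it Atti Accad. Naz. Lincei Rend.} (8) {\bf 32} (1962),
785--790.

\bibitem{SB} B.~Segre and U.~Bartocci, Ovali ed altre curve nei piani di Galois
di caratteristica due, {\it Acta Arith.} {\bf 18} (1971), 423--449.

\bibitem{V} T.~L.~Vis, {\it Monomial hyperovals in Desarguesian planes},
Ph.D. thesis, University of Colorado Denver, 2010.

\bibitem{Z} M.~E.~Zieve, Planar functions and perfect nonlinear monomials over
finite fields, {\it Des. Codes Cryptogr.} {\bf 75} (2015), 71--80;
arXiv:1301.5004.

\end{thebibliography}

\end{document}
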